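\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\Sch{\mathbb{S}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title{Frobenius splittings and equations of matrix orbit closures}
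\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v$ be an $r\times n$ matrix and let $X_v$ be the closure of its orbit under row operations and column scalings. Berget and Fink asked whether $X_v$ is compatibly Frobenius split in the space of matrices. We show that the answer is negative in every positive characteristic. For general $v$ and $(r,n)\neq(5,8)$ we prove that $X_v$ is split if and only if $(r-2)(n-r-2)\leq 3$. On the other hand, $X_v$ is split whenever the columns of $v$ are distinct points of a rational normal curve. In characteristic $0$ we give a formula for the number of minimal equations of $X_v$ when the columns are in linearly general position. It shows that the matroid of $v$ determines neither the Betti numbers of $X_v$ nor the cohomology of the Schur powers of the tautological subbundle.
\end{abstract}

\maketitle

\section*{Introduction}
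An $r\times n$ matrix $v$ of rank $r$ with non-zero columns, over an algebraically closed field $K$, represents a configuration of $n$ points of $\PP^{r-1}$. The matrices that represent the projectively equivalent configurations form an orbit of $\GL_r\times (K^*)^n$. Its closure $X_v$ is called a matrix orbit closure. These varieties were studied by Berget and Fink \cite{BF1,BF2}. They are related to torus orbit closures in the Grassmannian as matrix Schubert varieties are related to Schubert varieties, and the main problem about them is to find out which of their properties are controlled by the matroid of $v$.

Several such properties are known. The coordinate ring of $X_v$ is the multiview algebra of a subspace arrangement. Hence it is normal and Cohen--Macaulay, and its multigraded Hilbert function is a matroid invariant, see Li \cite{Li}, Conca, De Negri and Gorla \cite{CDG}, and Conca and Tsakiris \cite{CT}. In characteristic $0$, Berget and Fink \cite{BF2} proved that $X_v$ has rational singularities and that its equivariant $K$-class depends only on the matroid. They use Brion's results \cite{Br} on multiplicity-free varieties. For the $F$-rationality of such varieties see Larson \cite{La}.

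Two problems are left open in \cite{BF2}. The first, suggested by the case of matrix Schubert varieties, is whether $X_v$ is compatibly Frobenius split in the space of $r\times n$ matrices. The second concerns the minimal free resolution of $X_v$. Its terms are expressed in \cite[Section 5]{BF2} through cohomology groups of Schur powers of a tautological bundle, and these groups are left undetermined. Later Eur \cite{Eu} asked how the cohomology of the tautological bundles of \cite{BEST} depends on the matroid. He proved that it is a matroid invariant for all their exterior powers and for the symmetric powers of the quotient bundle.

We answer the first question in the negative and we locate the failure. In every characteristic $p>0$, for $2\leq r\leq n$ with $(r,n)\neq (5,8)$ and for general $v$, we prove in Theorem \ref{class} that
$$X_v \mbox{ is compatibly split} \iff (r-2)(n-r-2)\leq 3.$$
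Thus a general configuration of $n$ points in the plane gives a split variety exactly when $n\leq 8$. In contrast, any number of distinct points on a rational normal curve gives a split variety (Theorem \ref{rnc}). All these configurations have uniform matroids, so the existence of a splitting is not a property of the matroid.

As for the second problem, we assume that the characteristic is $0$ and that the points are in linearly general position. We prove that the number of minimal generators of degree $d>r$ of the ideal of $X_v$ is
$$\sum_{|J|=d}\ \sum_{|\mu|=d} \dim \Sch_{\mu'}(K^r)\cdot \dim G_\mu(v_J).$$
Here $J$ runs through the sets of $d$ columns, $\mu$ runs through the partitions of $d$, and $G_\mu(v_J)$ is the solution space of an interpolation problem on the Gale dual of $v_J$. This number is not constant as soon as $r\geq 4$ and $n\geq r+3$ (Theorem \ref{jump}). For instance, seven points of $\PP^3$ need $216$ equations of degree $7$ if they lie on a twisted cubic, and $180$ otherwise. The same example shows that Eur's invariance results do not extend to all Schur powers.

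The splitting results rest on the fact that the graded components of the coordinate ring are products of spaces of linear forms. The Conca--Herzog decomposition \cite{CH} describes such products by orders of vanishing, and the search for a splitting becomes the search for a single form with prescribed multiplicities. The obstruction comes from an elliptic normal curve through the points. Restriction to such a curve is a classical device for blow-ups of projective spaces, and the inequality above also appears in Mukai's work on Hilbert's fourteenth problem, see \cite{Muk,To}. For splittings of toric vector bundles, a related problem, see \cite{AIS}.

\section{Notation and basic facts}
Let $2\leq r\leq n$, let $V=K^r$, and let $v_1,\dots,v_n\in V$ be the columns of $v$. We write $\PP(V)$ for the space of lines of $V$, and we use the same symbol for a non-zero vector and for the point it defines. We set $[n]=\{1,\dots,n\}$. For $J\subseteq [n]$ and $u\in\ZZ^n$ we denote by $v_J$ the submatrix with columns in $J$, and we put $u(J)=\sum_{j\in J}u_j$ and $|u|=u([n])$. The following is in force throughout.

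\begin{assumption}\label{lgp}
The columns of $v$ are in linearly general position, that is, any $r$ of them are linearly independent.
\end{assumption}

It is useful to let the number of rows vary. Let $L\subseteq K^n$ be the row space of $v$ and let $T=(K^*)^n$. For $m\geq1$ we define $X^m_v$ as the closure of the set of $m\times n$ matrices whose rows lie in $tL$ for some $t\in T$. In particular $X_v=X_v^r$.

Let $g=(g_{il})$ be an $m\times r$ matrix of variables, with rows $g_1,\dots,g_m$. Set
$$R=K[g_{il}]=\Sym(W\otimes V),\qquad \dim W=m,$$
and let $\m$ be the homogeneous maximal ideal of $R$. For $z\in \PP(V)$ let $I_z$ be the ideal generated by $W\otimes z$, that is, by the $m$ entries of $gz$. We put $V_j=W\otimes v_j$ and $I_j=I_{v_j}$. The coordinate ring of $X^m_v$ is the $\ZZ^n$-graded algebra
$$A=K[V_1t_1,\dots,V_nt_n]=\bigoplus_{u\in\NN^n}A_u\,t^u,\qquad A_u=V_1^{u_1}\cdots V_n^{u_n}.$$
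It is a normal domain by \cite[Theorem 4.1]{CDG}.

\begin{lemma}\label{orders}
The space $A_u$ is the component of degree $|u|$ of $\bigcap_{j=1}^n I_j^{u_j}$.
\end{lemma}
\begin{proof}
Put $I_J=\sum_{j\in J}I_j$. By \cite[Lemma 3.2]{CH} we have
$$I_1^{u_1}\cdots I_n^{u_n}=\bigcap_{\emptyset\neq J\subseteq[n]} I_J^{u(J)}.$$
If $|J|\leq r$ then, in suitable coordinates, the ideals $I_j$ with $j\in J$ are generated by disjoint sets of variables. Hence $\bigcap_{j\in J}I_j^{u_j}\subseteq I_J^{u(J)}$. If $|J|>r$ then $I_J=\m$, and $I_J^{u(J)}$ contains all the forms of degree $|u|$.
\end{proof}

Until the end of Section \ref{sec:ell} the characteristic of $K$ is $p>0$, and we set $q=p-1$. A splitting of a $K$-algebra is an additive endomorphism $\varphi$ such that $\varphi(a^pb)=a\varphi(b)$ and $\varphi(1)=1$. We refer to \cite{BK} for the general theory. Splittings extend to localizations. If $A$ has a splitting, then the graded component of it that sends degree $pu$ to degree $u$, and kills the degrees not divisible by $p$, is again a splitting. We call such a splitting homogeneous.

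The coordinate ring of the space of matrices is graded and free over its subring of $p$-th powers. So a homogeneous splitting of $A$ lifts to a splitting of this ring, and the lift preserves the ideal of $X^m_v$. Therefore $X_v^m$ is compatibly split in the space of matrices if and only if $A$ has a splitting. In this case we just say that $X_v^m$ is split.

We denote by $v\setminus n$ the matrix $v_{[n-1]}$, and by $v/n$ a matrix of size $(r-1)\times(n-1)$ with row space $L'=\{x\in L: x_n=0\}\subseteq K^{n-1}$. The columns of $v/n$ are the projections of $v_1,\dots,v_{n-1}$ from $v_n$.

\begin{lemma}\label{minors}
Assume that $m\geq2$, $n>r$ and $X^m_v$ is split. Then $X^{m-1}_v$, $X^m_{v\setminus n}$ and $X^{m-1}_{v/n}$ are split.
\end{lemma}
\begin{proof}
If $\iota:Y\to X$ and $\rho:X\to Y$ are maps of affine varieties with $\rho\iota=\mathrm{id}$, and $\varphi$ splits $X$, then $\iota^*\varphi\rho^*$ splits $Y$. In the first two cases we let $\rho$ delete the last row or column, and we let $\iota$ append a zero row or column.

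In the third case let $X$ be the open subset $x_{mn}\neq0$ of $X^m_v$. Let $\rho(x)$ be the Schur complement of the entry $x_{mn}$. If the rows of $x$ lie in $tL$, then those of $\rho(x)$ lie in $t'L'$, where $t'=(t_1,\dots,t_{n-1})$. Hence $\rho$ maps $X$ to $X^{m-1}_{v/n}$. Now choose a vector $(y,1)\in L$. If the rows of $x'$ lie in $t'L'$ and $\epsilon\neq0$, then the rows of
$$\begin{pmatrix} x'&0\\ \epsilon\, t'y&1\end{pmatrix}$$
lie in $(t',\epsilon^{-1})L$. Setting $\epsilon=0$ defines the map $\iota$.
\end{proof}

Finally, we denote by $\cU=(V\otimes\cO)/\cO(-1)$ the universal quotient bundle on $\PP(V)$. Its fiber at $z$ is $V/Kz$, its determinant is $\cO(1)$, and $\cU(1)$ is the tangent bundle.

\section{Splitting forms}
For an ideal $I$ we write $I^{[p]}$ for the ideal generated by the $p$-th powers of its elements. A \emph{splitting form} for $X^m_v$ is a form $f\in R$ such that
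$$\deg f=mrq,\qquad f\notin\m^{[p]},\qquad f\in I_j^{(m-1)q}\ \mbox{ for all } j\in[n].$$
Given the degree, the second condition says that the monomial $\prod g_{il}^{\,q}$ occurs in $f$.

\begin{proposition}\label{suff}
If $X_v^m$ has a splitting form, then it is split.
\end{proposition}
\begin{proof}
Let $\tau:R\to R$ be the trace map. It sends a term $c\prod g_{il}^{\,a_{il}}$ to $c^{1/p}\prod g_{il}^{(a_{il}-q)/p}$ if all these exponents are integers, and to $0$ otherwise. A linear change of coordinates changes $\tau$ only by a non-zero constant, see \cite[Section 1.3]{BK}. Using coordinates in which $I_j$ is generated by $m$ variables, we find
$$\tau(I_j^N)\subseteq I_j^{\lceil (N-mq)/p\rceil}.$$

Let $f$ be a splitting form and let $h\in A_{pu}$. Then $\tau(fh)$ has degree $|u|$. Moreover $fh\in I_j^{pu_j+(m-1)q}$ and $\lceil (pu_j-q)/p\rceil=u_j$, so that $\tau(fh)\in I_j^{u_j}$ for all $j$. By Lemma \ref{orders} we have $\tau(fh)\in A_u$. Define $\varphi(ht^{pu})=\tau(fh)t^u$, and let $\varphi$ vanish in the degrees that are not divisible by $p$. Then $\varphi(a^pb)=a\varphi(b)$ for $a,b\in A$, and $\varphi(1)=\tau(f)$ is a non-zero constant. Dividing by this constant we get a splitting.
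\end{proof}

We need a converse only for $m=r-1$.

\begin{proposition}\label{nec}
Let $r\geq3$ and $m=r-1$. Assume that $v_1,\dots,v_n$ do not lie on a rational normal curve. If $X^m_v$ is split, then it has a splitting form.
\end{proposition}
\begin{proof}
Any $r+2$ points in linearly general position lie on a rational normal curve, so $n\geq r+3$. Let $Y\subseteq(\PP^{m-1})^n$ be the variety with multihomogeneous coordinate ring $A$. It is normal, and a homogeneous splitting of $A$ induces a splitting of $Y$.

Let $\Omega\subset\PP^{mr-1}$ be the set of $m\times r$ matrices of rank $m$, up to scalars. Its complement has codimension $2$. The ideals $I_j$ define pairwise disjoint smooth subvarieties of $\Omega$ of codimension $m$. The blow-up of $\Omega$ along their union is
$$\widetilde\Omega=\{(g,x)\in\Omega\times(\PP^{m-1})^n : gv_j\in x_j \mbox{ for all } j\},$$
and the second projection is a dominant map $\pi:\widetilde\Omega\to Y$.

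We claim that, for $(g,x)\in\widetilde\Omega$, the only solutions $g'$ of the linear system $g'v_j\in x_j$, $j\in[n]$, are the multiples of $g$. Otherwise there is a pencil of solutions containing $g$. Suppose that some member $g'$ of it has rank $k$ with $0<k<m$. Then each $v_j$ lies in $\ker g'$ or in $g^{-1}(\operatorname{im}g')$. These are proper subspaces of $V$, of dimensions $r-k$ and $k+1$. By Assumption \ref{lgp} we get $n\leq r+1$, which is false. So all the non-zero members of the pencil have rank $m$. If $g,g'$ is a basis of the pencil, this means that the $(r-1)\times 2$ matrix $(gz\ \ g'z)$ of linear forms in $z$ is $1$-generic. Its $2$-minors then define a rational normal curve \cite[Lecture 9]{Ha}. This curve contains every $v_j$, again a contradiction.

The claim shows that $\pi$ is injective. It also shows that $\pi$ is birational, since $g$ is recovered from $x$ by Cramer's rule. By Zariski's main theorem $\pi$ is an open immersion, and hence $\widetilde\Omega$ is split.

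A splitting of a smooth variety is given by a section of $\omega^{-q}$, see \cite[Section 1.3]{BK}. The anticanonical class of $\widetilde\Omega$ is $mrH-(m-1)\sum E_j$, where $H$ is the hyperplane class and the $E_j$ are the exceptional divisors. Therefore our splitting is given by a form $f$ of degree $mrq$ that belongs to every $I_j^{(m-1)q}$. This form defines a splitting of $\PP^{mr-1}$, since it does so on a dense open subset. Hence $\tau(f)\neq0$, that is, $f\notin\m^{[p]}$.
\end{proof}

\section{Rational normal curves and the existence of splittings}
In this section $m=r$. Let $C\subseteq\PP(V)$ be the closure of the set of points $(1,c,\dots,c^{r-1})$ with $c\in K$. For $2\leq k\leq r-1$ let $M_k$ be the determinant of the square matrix of size $r+1$ with rows
$$(g_1,0),\dots,(g_k,0),\ (0,g_k),\dots,(0,g_r).$$
We will use the following observation. If the rows $y_1,\dots,y_{r+1}$ of length $r$ annihilate a point $z\in C$, then
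\begin{equation}\label{res}
\det\big((y_1,0),\dots,(y_k,0),(0,y_{k+1}),\dots,(0,y_{r+1})\big)=0.
\end{equation}
Indeed, the kernel of the matrix contains $(1,c,\dots,c^r)$ if $z=(1,c,\dots,c^{r-1})$, and it contains $(0,\dots,0,1)$ if $z=(0,\dots,0,1)$. We set
$$h=g_{11}\,g_{rr}\det(g)\prod_{k=2}^{r-1}M_k.$$
This is a deformation of the product of corner minors that Knutson \cite{Kn} uses to split matrix Schubert varieties.

\begin{theorem}\label{rnc}
If $v_1,\dots,v_n$ lie on a rational normal curve, then $X_v$ is split. In particular, $X_v$ is split if $r=2$ or $n\leq r+2$.
\end{theorem}
\begin{proof}
We may assume that the curve is $C$. By Proposition \ref{suff} it suffices to show that $h^q$ is a splitting form. The degree of $h$ is $2+r+(r-2)(r+1)=r^2$. For $z\in C$ we have $\det(g)\in I_z$, and $M_k\in I_z$ by \eqref{res}. Hence $h\in I_z^{r-1}$.

Give $g_{il}$ the weight $w_l=-l^2$, and expand $M_k$ along its first $k$ rows. The term indexed by a set $P\subset[r+1]$ of $k$ columns, if it is not zero, has weight
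$$\sum_{l\in P}w_l+\sum_{l\notin P}w_{l-1}=\sum_{l=0}^{r}w_l+\sum_{l\in P}(1-2l).$$
The maximum is attained only at $P=[k]$. So the initial form of $M_k$ is the product of the principal minors of $g$ on $\{1,\dots,k\}$ and on $\{k,\dots,r\}$. Consequently the initial form of $h$ is the product of the $2r-1$ minors in the upper left and lower right corners of $g$.

Refine the weight by a term order that selects the antidiagonal term of every minor. The antidiagonals of these $2r-1$ minors partition the entries of $g$. Therefore the initial monomial of $h$ is $\prod g_{il}$, and $h^q\notin\m^{[p]}$.
\end{proof}

In two cases the splitting can be moved to a general configuration.

\begin{proposition}\label{sporadic}
If $(r,n)$ is $(3,8)$ or $(4,7)$ and $v$ is general, then $X_v$ is split.
\end{proposition}
\begin{proof}
We regard tensors over $V$ as multilinear forms in row vectors. We define a space $B$ and, for $\Phi\in B$, a form $h_\Phi$ of degree $r^2$. If $r=3$ we set
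$$B=V\otimes V\otimes\wedge^2V\otimes\wedge^2V,\qquad h_\Phi=\det(g)\,\Phi(g_1,g_3,g_1\wedge g_2,g_2\wedge g_3).$$
If $r=4$ we set $B=(V\otimes\wedge^2V\otimes\wedge^3V)^{\oplus2}$ and, for $\Phi=(\Phi',\Phi'')$,
$$h_\Phi=\det(g)\,\Phi'(g_1,g_1\wedge g_2,g_2\wedge g_3\wedge g_4)\,\Phi''(g_4,g_3\wedge g_4,g_1\wedge g_2\wedge g_3).$$
Let $\cG$ be the bundle obtained by replacing $V$ with $\cU$ in the definition of $B$. Each $\Phi\in B$ gives a section of $\cG$. If this section vanishes at $z$, then every factor of $h_\Phi$ vanishes on the matrices with $gz=0$, and so $h_\Phi\in I_z^{r-1}$.

Let $B^\circ\subset B$ be the open set defined by $h_\Phi^q\notin\m^{[p]}$. It is enough to find points $z_1,\dots,z_n$ such that the evaluation map
\begin{equation}\label{ev}
B\longrightarrow \cG_{z_1}\oplus\dots\oplus\cG_{z_n}
\end{equation}
is surjective and its kernel meets $B^\circ$. Indeed, the kernels form a vector bundle over the open subset of $\PP(V)^n$ on which \eqref{ev} is surjective. The projection of a vector bundle is an open map. So the kernel meets $B^\circ$ for general points as well, and we conclude by Proposition \ref{suff}.

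We first show that \eqref{ev} is surjective for seven distinct points of $C$. We have $\cU|_C\simeq\cO_{\PP^1}(1)^{r-1}$. In both cases, then, $\cG|_C$ is a direct sum of copies of $\cO_{\PP^1}(6)$, and we have to prove that $B\to H^0(\cG|_C)$ is surjective. The Euler sequence and the vanishing of $H^1(\cO_C)$ show that
$$V\otimes\wedge^{r-1}V\longrightarrow H^0(\cU(1)|_C)=H^0(\cO_{\PP^1}(r))^{r-1}$$
is surjective. For $r=3$ it remains to observe that the products of two binary cubics span the binary sextics. For $r=4$ we observe that the kernel of $\wedge^2V\otimes\cO_C\to\wedge^2\cU|_C$ is $\cU(-1)|_C\simeq\cO_{\PP^1}(-2)^3$. Its tensor product with $\cU(1)|_C\simeq\cO_{\PP^1}(4)^3$ has no $H^1$. Hence $\wedge^2V\otimes H^0(\cU(1)|_C)$ surjects onto $H^0((\wedge^2\cU\otimes\cU(1))|_C)$, as required.

The determinants in \eqref{res} provide an element $\Phi_0\in B$ that vanishes along $C$ and satisfies $h_{\Phi_0}=h$. By the proof of Theorem \ref{rnc} we have $\Phi_0\in B^\circ$. This settles the case $(4,7)$.

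For $r=3$ we have $\Phi_0=e_1\otimes e_3\otimes\beta$, where $\beta\in\wedge^2V\otimes\wedge^2V$ is the determinant in \eqref{res}. Choose $z_8\notin C$ general, so that $\Phi_1=z_8\otimes e_3\otimes\beta$ is still in $B^\circ$. Then $\Phi_1$ vanishes along $C$ and at $z_8$. If $y,y'$ is a basis of the annihilator of $z_8$, then $\beta(y\wedge y',y\wedge y')$ is, up to sign, the resultant of two binary quadrics without common roots. So $\beta$ does not vanish at $z_8$. The subspace $V\otimes V\otimes\beta$ therefore vanishes along $C$ and surjects onto $\cG_{z_8}$. Thus \eqref{ev} is surjective for seven points of $C$ together with $z_8$.
\end{proof}

\section{Elliptic normal curves and general configurations}\label{sec:ell}
In this section $r\geq3$ and $m=r-1$. We put
$$b=(r-2)q,\qquad \cE=\Sym^{r(r-1)q}(W\otimes\cU).$$
A form $f\in R$ of degree $r(r-1)q$ gives a section $s_f$ of $\cE$, namely its pull-back to the vector bundle $\{(z,g):gz=0\}$ over $\PP(V)$. The projection of this bundle to the space of matrices is an isomorphism over the matrices of rank $r-1$. Hence $f\in I_z^k$ if and only if $s_f$ vanishes at $z$ to order at least $k$.

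Let now $C\subset\PP(V)$ be an elliptic normal curve, so that $\deg C=r$. We denote by $\cI_C$ its ideal sheaf and by $\cN$ its normal bundle. On a curve of genus one the Frobenius pull-backs of a semistable bundle are semistable \cite{Od,MR}. It follows that semistability is preserved by pull-back along isogenies and by tensor products \cite{RR}. It is also preserved by symmetric powers, because these are quotients of tensor powers of the same slope. The semistability of $\cN$ goes back to Ein and Lazarsfeld \cite{EL}. We include an argument that is valid in every characteristic.

\begin{lemma}\label{semistable}
For $k\geq0$ the bundle $\cF_k=\cE|_C\otimes\Sym^k\cN^\vee$ is semistable of slope $(b-k)r^2/(r-2)$.
\end{lemma}
\begin{proof}
The bundles $\cU(1)|_C$ and $\cN$ are ample of degree $r^2$, and their ranks are $r-1$ and $r-2$. Fix an origin on $C$. The translation action of the group scheme $C[r]$ extends to $\PP(V)$ through the theta group of $\cO_C(1)$, see \cite[Section 23]{Mum}. Hence both bundles are $C[r]$-equivariant, and they descend along the isogeny $[r]:C\to C$, which has degree $r^2$.

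The descended bundles are ample of degree $1$. All their non-zero quotient bundles have degree at least $1$, and so they are semistable. It follows that $\cU|_C$, $\cN$ and $\cF_k$ are semistable. The slope of $\cU|_C$ is $r/(r-1)$. Hence the slope of $\cF_k$ is $r^2q-kr^2/(r-2)$, as stated.
\end{proof}

Suppose that $v_1,\dots,v_n\in C$, and let $\Sigma$ be the divisor $v_1+\dots+v_n$. Consider the condition
\begin{equation}\label{star}
\Hom\big(\cO_C((b-k)\Sigma),\cF_k\big)=0\quad\mbox{ for all } 0\leq k<b.
\end{equation}

\begin{lemma}\label{spread}\
\begin{itemize}
\item[(1)] Condition \eqref{star} holds if $n(r-2)>r^2$. If $n(r-2)=r^2$, it holds for general points of $C$.
\item[(2)] If \eqref{star} holds and $f$ is a splitting form for $X_v^{r-1}$, then $s_f$ is a section of $\cI_C^{\,b}\,\cE$. In particular $f\in I_z^b$ for every $z\in C$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) If $n(r-2)>r^2$, the degree of $\cO_C((b-k)\Sigma)$ exceeds the slope of $\cF_k$, and we apply Lemma \ref{semistable}. In the case of equality, a non-zero map would make $\cO_C((b-k)\Sigma)$ one of the finitely many Jordan--H\"older factors of $\cF_k$. This happens only for finitely many divisor classes $\Sigma$.

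(2) Let $k$ be the largest integer such that $s_f$ is a section of $\cI_C^k\cE$, and suppose that $k<b$. The class of $s_f$ in $\cI_C^k\cE/\cI_C^{k+1}\cE=\cF_k$ is not zero. Since $s_f$ vanishes to order at least $b$ at each $v_j$, this class vanishes there to order at least $b-k$. This contradicts \eqref{star}.
\end{proof}

We obtain the basic example.

\begin{proposition}\label{ten}
Let $r=3$ and let $v_1,\dots,v_{10}$ lie on a smooth plane cubic. Then neither $X^2_v$ nor $X_v$ is split.
\end{proposition}
\begin{proof}
By Lemma \ref{minors} it is enough to consider $X^2_v$. Suppose that it is split. By B\'ezout's theorem the points are not on a conic. So Proposition \ref{nec} gives a splitting form $f$, of degree $6q$.

Let $\gamma$ be the equation of the cubic. The kernel of a $2\times3$ matrix $g$ of rank $2$ is spanned by the cross product $g_1\times g_2$. By Lemma \ref{spread}, the quotient $f/\gamma(g_1\times g_2)^q$ is regular on the set of matrices of rank $2$. The complement of this set has codimension $2$, so the quotient is a polynomial. It has degree $0$, and hence it is a constant.

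Thus $f\in\p^{3q}$, where $\p$ is the ideal of $2$-minors of $g$, a prime of height $2$. As $3q>2q$, we have $\p^{3q}R_\p\subseteq\p^{[p]}R_\p$. The Frobenius map of $R$ is flat, so $\p^{[p]}$ is $\p$-primary. We conclude that $f\in\p^{[p]}\subseteq\m^{[p]}$, a contradiction.
\end{proof}

\begin{proposition}\label{affine}
If $(r,n)$ is one of $(3,9)$, $(4,8)$, $(6,9)$ and $v$ is general, then $X_v$ is not split.
\end{proposition}
\begin{proof}
In the three cases we have $n(r-2)=r^2$, and a general configuration lies on an elliptic normal curve. In the first two this is the cubic through the nine points, or the base locus of the pencil of quadrics through the eight points. In the third case the Gale dual configuration is a divisor $\Sigma$ of nine points on a smooth plane cubic $C$. By Goppa duality \cite[Section 3]{EP}, the given configuration is the image of $\Sigma$ under the embedding of $C$ by $\cO_C(\Sigma)\otimes\cO_C(-1)$, which has degree $6$.

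Consider the family of all $n$-pointed elliptic normal curves in $\PP(V)$. Condition \eqref{star} is open on this family by semicontinuity, and it is dense by Lemma \ref{spread}(1). The family dominates $\PP(V)^n$. So we may assume that $v_1,\dots,v_n$ lie on an elliptic normal curve $C$ and satisfy \eqref{star}. Since $n\geq r+3$, we may also assume that they are not on a rational normal curve.

Suppose that $X_v$ is split. Then $X_v^{r-1}$ is split by Lemma \ref{minors}, and it has a splitting form $f$ by Proposition \ref{nec}. By Lemma \ref{spread}(2) we have $f\in I_z^b$ for all $z\in C$. Let $w$ be a configuration of $r+7$ points of $C$ in linearly general position. Then $f$ is a splitting form for $X^{r-1}_w$ as well, and $X^{r-1}_w$ is split by Proposition \ref{suff}.

Now project successively from $r-3$ points of $w$. The image of $C$ is a smooth plane cubic. The remaining points give a configuration $w'$ of ten points on it, in linearly general position. By Lemma \ref{minors} the variety $X^2_{w'}$ is split, and this contradicts Proposition \ref{ten}.
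\end{proof}

We can now prove the main result.

\begin{theorem}\label{class}
Let $2\leq r\leq n$ with $(r,n)\neq(5,8)$, and let $v$ be a general $r\times n$ matrix over an algebraically closed field of positive characteristic. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $X_v$ is compatibly Frobenius split in the space of $r\times n$ matrices;
\item[(2)] $(r-2)(n-r-2)\leq3$.
\end{itemize}
\end{theorem}
\begin{proof}
$(2)\implies(1)$. If $r=2$ or $n\leq r+2$ we apply Theorem \ref{rnc}. The other pairs allowed by (2) are $(3,6)$, $(3,7)$, $(3,8)$ and $(4,7)$. They are covered by Proposition \ref{sporadic} and Lemma \ref{minors}.

$(1)\implies(2)$. If (2) fails, then $r\geq r'$ and $n-r\geq n'-r'$ for one of the three pairs $(r',n')$ of Proposition \ref{affine}. By deleting points and projecting from points we pass from $v$ to a general $r'\times n'$ matrix. Hence $X_v$ is not split, by Lemma \ref{minors}.
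\end{proof}

Together with Theorem \ref{rnc} this gives:

\begin{corollary}
If $(r-2)(n-r-2)\geq4$, then in every positive characteristic the uniform matroid $U_{r,n}$ has two realizations $v,v'$ such that $X_v$ is split and $X_{v'}$ is not.
\end{corollary}

\begin{remark}
The question of \cite{BF2} can also be asked for the reductions modulo $p$ of a matrix of characteristic $0$. The answer is again negative. Take ten rational points, no three collinear, on a smooth plane cubic defined over $\mathbb{Q}$. Then Proposition \ref{ten} applies to all but finitely many reductions.
\end{remark}

\section{Minimal generators and tautological bundles}
From now on $K$ has characteristic $0$ and $n>r$. We denote by $\fa_v$ the ideal of $X_v$. We write $\Sch_\mu$ for the Schur functor of a partition $\mu$, with $\Sch_{(d)}=\Sym^d$, and $\mu'$ for the conjugate partition.

\subsection{The formula}
Let $Z=K^n/L$ and let $z_j\in Z$ be the class of $e_j$. The vectors $z_1,\dots,z_n$ form the Gale dual of $v$, and they are in linearly general position. For $J\subseteq[n]$ let $Z_J$ be the span of the $z_j$ with $j\in J$. After choosing a complement of $Z_J$, we can grade $\Sch_\mu Z$ by the degree in $Z_J$. The sum $F^k_J$ of the components of degree at least $k$ does not depend on the complement. For $|\mu|=n$ we set
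$$G_\mu(v)=\bigcap_{j=1}^nF^2_{\{j\}}\subseteq\Sch_\mu Z.$$

Let $\Pi$ be the permutohedral variety. It is a smooth projective toric variety of dimension $n-1$ with torus $T/K^*$. Its boundary divisors $D_P$ are indexed by the non-empty proper subsets $P$ of $[n]$. If we normalize $t_k=1$ for some $k\notin P$, then the order of $t_j$ along $D_P$ is $1$ for $j\in P$ and $0$ otherwise. The tautological bundles $\cS_L$ and $\cQ_L$ of \cite{BEST} are the subbundle and the quotient of $K^n\otimes\cO_\Pi$ whose fibers at $t$ are $t^{-1}L$ and $K^n/t^{-1}L$. We compute their sections weight by weight, following Klyachko \cite{Kl}.

\begin{proposition}\label{top}
If $|\mu|=n$, then $H^{n-1}(\Pi,\Sch_\mu\cQ_L^\vee)$ is dual to $G_\mu(v)$.
\end{proposition}
\begin{proof}
The canonical divisor of $\Pi$ is $-\sum D_P$. By Serre duality we have to determine the sections of $\Sch_\mu\cQ_L$ that vanish along every $D_P$.

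Multiplication by $t$ identifies $K^n/t^{-1}L$ with $Z$, and it takes the class of $e_j$ to $t_jz_j$. Therefore the sections of $\Sch_\mu\cQ_L$ over the torus are the sums of elements $t^uf$ with $u\in\ZZ^n$, $|u|=n$ and $f\in\Sch_\mu Z$. The space we are looking for is $T$-stable, so it is spanned by such elements.

Let $J=[n]\setminus P$, and let $\cO_P$ be the local ring of $D_P$, with uniformizer $\epsilon$. The stalk of $\cQ_L$ is generated by the $t_jz_j$, so it equals $\cO_P Z_J+\epsilon\,\cO_P Z$. Hence the stalk of $\Sch_\mu\cQ_L$ is $\sum_k\epsilon^{n-k}\cO_P F^k_J$. The order of $t^u$ along $D_P$ is $n-u(J)$. Thus $t^uf$ vanishes along all the boundary divisors if and only if
$$f\in F_J^{u(J)+1}\quad\mbox{ for all }\emptyset\neq J\subsetneq[n].$$

If $f\neq0$, the condition for $J=[n]\setminus\{j\}$ gives $u_j\geq1$. Hence $u=(1,\dots,1)$, and the conditions with $|J|=1$ say that $f\in G_\mu(v)$. They imply all the others. Indeed, if the $z_j$ with $j\in J$ are independent, then $\bigcap_{j\in J}F^2_{\{j\}}\subseteq F_J^{2|J|}$. If they are dependent, then $Z_J=Z$ and $F_J^{|J|+1}=\Sch_\mu Z$.
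\end{proof}

\begin{theorem}\label{gens}
The ideal $\fa_v$ has no generators of degree $d\leq r$. For $d>r$ the number of its minimal generators of degree $d$ is
$$\sum_{J\subseteq[n],\ |J|=d}\ \ \sum_{|\mu|=d}\dim\Sch_{\mu'}(K^r)\cdot\dim G_\mu(v_J).$$
\end{theorem}
\begin{proof}
By \cite[Section 5]{BF2}, the number of minimal generators of degree $d$ of $\fa_v$ is
\begin{equation}\label{weyman}
\dim H^{d-1}\big(\Pi,\wedge^d(K^r\otimes\cQ_L^\vee)\big).
\end{equation}
In \cite{BF2} the cohomology is taken on the torus orbit closure of $L$ in the Grassmannian. This makes no difference, because $\Pi$ is a toric resolution of that normal toric variety. The number \eqref{weyman} is $0$ for $d>n$. For $d=n$ it equals $\sum_{|\mu|=n}\dim\Sch_{\mu'}(K^r)\dim G_\mu(v)$, by the Cauchy formula and Proposition \ref{top}.

The ideal $\fa_v$ is $\ZZ^n$-graded, and in the degrees supported on $J$ it coincides with $\fa_{v_J}$. If $|J|\leq r$ then $\fa_{v_J}=0$. If $|J|>r$ then the previous paragraph applies to $v_J$. It shows that a minimal generator whose multidegree has support $J$ has degree exactly $|J|$, and it gives the number of such generators. Summing over $J$ we obtain the formula.
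\end{proof}

\subsection{Dependence on the configuration}
Let $n=r+3$, so that $\PP(Z)$ is a plane, and let $\cU$ now be its universal quotient bundle. For $a\geq c\geq0$ the Borel--Weil theorem gives
$$\Sch_{(a,c)}Z=H^0\big(\PP(Z),\Sym^{a-c}\cU\otimes\cO(c)\big).$$
The subspace $F^1_{\{j\}}$ is the kernel of $\Sch_{(a,c)}Z\to\Sch_{(a,c)}(Z/Kz_j)$, that is, the space of sections vanishing at $z_j$. Since $\Sch_{(a+1,c+1,1)}Z=\det Z\otimes\Sch_{(a,c)}Z$, and $\det Z$ has degree $1$ in each $z_j$, for $a+c=n-3$ we get
\begin{equation}\label{interp}
G_{(a+1,c+1,1)}(v)\simeq\big\{s\in H^0(\Sym^{a-c}\cU\otimes\cO(c)) : s(z_1)=\dots=s(z_n)=0\big\}.
\end{equation}
On a smooth conic the bundle $\Sym^{a-c}\cU\otimes\cO(c)$ is a direct sum of copies of $\cO_{\PP^1}(a+c)$.

\begin{lemma}\label{conic}
Let $n=r+3\geq7$ and $\mu=(n-4,3,1)$. Assume that $z_1,\dots,z_{n-1}$ lie on a smooth conic. Then $\dim G_\mu(v)=\binom{n-5}{2}$ if $z_n$ lies on the conic, and $\dim G_\mu(v)=\binom{n-6}{2}$ otherwise.
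\end{lemma}
\begin{proof}
We use \eqref{interp} with $(a,c)=(n-5,2)$. A section that vanishes at $n-1>a+c$ points of the conic vanishes on all of it. So it is the product of the equation of the conic and an element $s'$ of $H^0(\Sym^{n-7}\cU)=\Sym^{n-7}Z$. If $z_n$ is on the conic, there is no further condition. Otherwise the condition is $s'(z_n)=0$, which means that $z_n$ divides $s'$.
\end{proof}

\begin{theorem}\label{jump}
Let $r\geq4$ and $n\geq r+3$. If $v_1,\dots,v_n$ lie on a rational normal curve, then $\fa_v$ has more minimal generators of degree $r+3$ than the ideal associated to a general $r\times n$ matrix. In particular, the Betti numbers of a matrix orbit closure are not determined by the matroid.
\end{theorem}
\begin{proof}
Each $G_\mu(v_J)$ is an intersection of subspaces of constant dimension. So its dimension is an upper semicontinuous function on the irreducible variety of the matrices that satisfy Assumption \ref{lgp}. Hence a general matrix minimizes all the summands in Theorem \ref{gens} at once, in every degree.

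Take $|J|=r+3$ and $\mu=(r-1,3,1)$, so that $\Sch_{\mu'}(K^r)\neq0$. The points of $v_J$ lie on a rational normal curve if and only if their Gale dual lies on a smooth conic \cite[Section 3]{EP}. By Lemma \ref{conic} the summand indexed by $J$ and $\mu$ is then larger than its minimum.
\end{proof}

\begin{example}
Let $(r,n)=(4,7)$. Only the partitions with $\mu_1\leq4$ contribute to Theorem \ref{gens}, so there are no generators of degree $5$. In degree $6$ the partitions $(4,2)$ and $(3,3)$ have $G_\mu(v_J)=\Sch_\mu K^2$, and they give $7\,(6\cdot3+10\cdot1)=196$ generators.

In degree $7$ the partitions are $(4,3)$, $(4,2,1)$, $(3,2,2)$ and $(3,3,1)$. Consider the conic through $z_1,\dots,z_5$. An element of $G_{(4,3)}(v)$ is a section of $\cU(3)$ with double zeros at these points, so it is divisible twice by the conic. An element of $G_{(4,2,1)}(v)$ is a section of $\Sym^2\cU\otimes\cO(1)$ that is divisible by the conic. Since $\cU(-1)$ and $\Sym^2\cU\otimes\cO(-1)$ have no sections, both spaces are zero. The space $G_{(3,2,2)}(v)=(\det Z)^{2}\otimes Z$ has dimension $3$, and by \eqref{interp} the space $G_{(3,3,1)}(v)$ consists of the conics through $z_1,\dots,z_7$.

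We have $\dim\Sch_{(3,3,1)}K^4=60$ and $\dim\Sch_{(3,2,2)}K^4=36$. Hence there are $216$ minimal generators of degree $7$ if the seven points lie on a twisted cubic, and $180$ otherwise.
\end{example}

Exchanging the roles of the configuration and its Gale dual we have:

\begin{corollary}
Let $L\subset K^7$ be the row space of a $3\times7$ matrix with matroid $U_{3,7}$. Then
$$\dim H^6(\Pi,\Sch_{(3,3,1)}\cS_L)=\begin{cases}1&\mbox{if the seven columns lie on a conic,}\\ 0&\mbox{otherwise.}\end{cases}$$
\end{corollary}
\begin{proof}
The Cremona involution of $\Pi$ exchanges $\cS_L$ and $\cQ^\vee_{L^\perp}$, see \cite[Section 1]{Eu}. The Gale dual of a matrix with row space $L^\perp$ is the given configuration. Now apply Proposition \ref{top} and \eqref{interp} with $a=c=2$.
\end{proof}

\begin{remark}
Our arguments do not decide whether $X_v$ is split for a general $5\times8$ matrix, the one size excluded from Theorem \ref{class}. The results of this last section are proved only in characteristic $0$.
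\end{remark}

\end{document}
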